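# Floer homology of spectrally large three-manifolds from Dirac eigenvalues and closed geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Lipnowski computed, from closed geodesics, the monopole Floer complexes of thirteen hyperbolic three-manifolds with $b_1=1$ and coexact spectral gap $\lambda_1^*>2$. They verified a transversality condition numerically in each case. We show that transversality is automatic. We then give a formula for the Floer homology, in torsion spin$^c$ structures, of every hyperbolic manifold with $b_1\le2$ and $\lambda_1^*>2$, using only geodesics below an explicit length. For arbitrary $b_1$ we eliminate all irreducible trajectories and obtain a spectral sequence from the sublevel sets of the Dirac eigenvalues to Floer homology. We also lower the threshold $2$ by a universal positive amount.

## 1. Introduction

### Notation

Let $Y$ be a closed connected oriented Riemannian three-manifold of volume $V$, with a torsion spin$^c$ structure $\mathfrak s$. Let $\lambda=\lambda_1^*$ be the first eigenvalue of the Hodge Laplacian on coexact 1-forms, and put
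$$\kappa=\max\Big(0,\ \max_{|v|=1}\tfrac12(\mathrm{Ric}(v,v)-\mathrm{scal})\Big).$$
Following [L3], $Y$ is *spectrally large* if $\lambda>\kappa$. For hyperbolic $Y$ we have $\kappa=2$.

Write $\operatorname{curl}=*d$, and let $\Pi_h,\Pi_c$ be the projections onto harmonic and coexact 1-forms. The symbol $\|\cdot\|$ denotes the $L^2$ norm.

Spin$^c$ connections are written $B_0+ib$, where $B_0$ has flat determinant and $b$ is real. The Dirac operator is $D_b=D_0+\sigma(b)$, where $\sigma=i\rho$ and $\rho$ is Clifford multiplication. The flat connections modulo gauge form the torus $\mathbb T=\mathcal H/2\pi H^1(Y;\mathbb Z)$, where $\mathcal H$ is the space of harmonic 1-forms with its $L^2$ metric.

There is no spectral flow around loops in $\mathbb T$. The eigenvalues of $D_a$ are therefore continuous functions $\dots\le s_j\le s_{j+1}\le\dots$ on $\mathbb T$. Put
$$N_j(c)=\{a\in\mathbb T:s_j(a)<c\},\qquad N_j=N_j(0),$$
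and fix the labelling by $N_0\ne\emptyset=N_1$.

Floer homology $\check{HM}$ is that of [KM], graded up to an overall shift. We write $\Gamma_\eta$ for the real local system of a 1-cycle $\eta$ with $[\eta]\neq0$ in $H_1(Y;\mathbb R)$. It is pulled back from a nontrivial rank one system on $\mathbb T$, and with these coefficients $\check{HM}$ equals the reduced group $HM$.

### Previous results

* Spectrally large manifolds have no irreducible Seiberg–Witten solutions (Lin [L1], Lin–Lipnowski [LL1]). In particular, a hyperbolic rational homology sphere with $\lambda>2$ is an $L$-space. To my knowledge $2$ has remained the best threshold; see [LL4].
* Lin [L3] removed irreducible *critical points* from the perturbed equations when the locus of operators with kernel is a transversely cut out smooth hypersurface. He computed the rational Floer homology when, in addition, all spectral flows have absolute value at most one. He identifies irreducible *trajectories* as one of two obstacles in the general case. Certain finite order mapping tori are treated in [L2].
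* Lin–Lipnowski [LL3, Theorems 1 and 2] computed the Floer complexes of thirteen spectrally large hyperbolic manifolds with $b_1=1$ from length spectra. Their method needs a second hypothesis ("Condition 2"), that eigenvalues cross zero simply and transversely. This is certified numerically, and there is no a priori bound on the lengths required.

### New results

The *current* of a spinor $\Psi$ is the real 1-form $\xi(\Psi)$ defined pointwise by $\langle\xi(\Psi),b\rangle=\langle\sigma(b)\Psi,\Psi\rangle$. Call $\delta>0$ a **window** if the system
$$D_b\Psi=\mu\Psi,\qquad \operatorname{curl}b=-\theta\,\xi(\Psi),\qquad \Pi_h\xi(\Psi)=0 \tag{1}$$
has no solution with $\Psi\not\equiv0$ and constants $|\mu|<\delta$, $\theta\ge0$.

**Theorem A.**

1. If $Y$ is spectrally large, then $\delta=(\lambda-\kappa)/(2\sqrt\lambda)$ is a window.
2. There is a universal $\epsilon_0>0$ which is a window for every hyperbolic $Y$ with $\lambda>2-\epsilon_0$.

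**Theorem B (any $b_1$).** Let $\delta$ be a window. The following hold for almost every $c\in(-\delta,\delta)$, and for every such $c$ if $b_1\le2$.

1. There is an admissible perturbation with no irreducible critical points and no irreducible trajectories between critical points. The complex $\check C$ is the quotient of the reducible complex $\bar C$ by its boundary-unstable generators.
2. For each local system $\Gamma$ on $\mathbb T$ there is a spectral sequence, with vanishing odd rows,
$$E^2_{p,2j}=H_p(\mathbb T,N_j(c);\Gamma)\ \Longrightarrow\ \check{HM}_{p+2j}(Y,\mathfrak s;\Gamma).$$
3. If $b_1\le2$ and $\Gamma=\mathbb Z$, or if $1\le b_1\le3$ and $\Gamma=\Gamma_\eta$, then as graded groups
$$\check{HM}_*(Y,\mathfrak s;\Gamma)\cong\bigoplus_jH_{*-2j}(\mathbb T,N_j(c);\Gamma).$$

In particular, hyperbolic rational homology spheres with $\lambda>2-\epsilon_0$ are $L$-spaces.

**Theorem C (automatic transversality).** Suppose that $b_1=1$ and that $Y$ has a window. Parametrize $\mathbb T$ by $a=2\pi\tau\alpha$, where $\alpha$ is a harmonic generator of $H^1(Y;\mathbb Z)$.

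1. At each $a$, the eigenvalue branches through zero have nonzero slopes, all of the same sign. If $\lambda>\kappa$, these slopes satisfy
$$|ds/d\tau|\ge2\pi\|\alpha\|\sqrt{(1-\kappa/\lambda)/V}.$$
2. Let $f$ be any Morse function on $\mathbb T$ whose derivative has that sign at every crossing. There is a Floer complex $\check C$ with generators $(x,j)$ of degree $\operatorname{ind}x+2j$, where $x\in\operatorname{Crit}f$ and $s_j(x)>0$. Its differential is the Morse differential in $x$, and $U(x,j)=(x,j-1)$. Pairs that are not generators are read as zero.
3. Each $s_j$ has a finite even number $2r_j$ of zeros. The group $HM_*(Y,\mathfrak s;\Gamma_\eta)$ is $\mathbb R^{r_j}$ in degree $2j+1$ and zero in degree $2j$. Hence
$$\sum_{a\in\mathbb T}\dim_{\mathbb C}\ker D_a=2\dim HM_*(Y,\mathfrak s;\Gamma_\eta).$$

The Euler characteristic of this group is the Turaev torsion of $(Y,\mathfrak s)$, as recalled in [LL3]. So the total number of harmonic spinors is twice the absolute value of the torsion. An analogue for finite order mapping tori appears in [L2].

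Now let $Y$ be hyperbolic with systole $\ell_0$. We use the conventions of [LL3, §2]. A closed geodesic $\gamma$ has length $\ell_\gamma$, complex length $\mathbb C\ell_\gamma$, underlying prime geodesic $\gamma_0$, spin holonomy angle $\vartheta_\gamma$, and twisting angle $\varphi_a(\gamma)$ at $a\in\mathbb T$. Put
$$w_\gamma(a)=\frac{\ell_{\gamma_0}\cos\varphi_a(\gamma)}{|1-e^{\mathbb C\ell_\gamma}|\,|1-e^{-\mathbb C\ell_\gamma}|}.$$
Given a window $\delta$, set
$$T=\max(1,\delta,6/\ell_0),\qquad n=\max\big(3,\lceil\log_9(2VT^3)\rceil\big),\qquad R=18n/\delta .$$
Let $k(t)$ be the probability density proportional to $\operatorname{sinc}^{2n}(9t/\delta)$. Then $h(x)=\int k(t)\cos(tx)\,dt$ is a spline supported in $[-R,R]$. Define trigonometric polynomials on $\mathbb T$ by
$$Z_c(a)=\frac1\pi\sum_{\ell_\gamma\le R}\frac{w_\gamma(a)}{\ell_\gamma}\,h(\ell_\gamma)\sin(c\ell_\gamma+\vartheta_\gamma),$$
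and put
$$W_j^\pm=\big\{a:\ Z_{\pm\delta/3}(a)-\max Z_{\pm\delta/3}>j-\tfrac12\big\}.$$

**Theorem D (Floer homology from finitely many geodesics).** Let $Y$ be hyperbolic with $b_1\le2$ and window $\delta$. Then $W_j^-\subset W_j^+$, and for $\Gamma=\mathbb Z$ or $\Gamma_\eta$,
$$\check{HM}_*(Y,\mathfrak s;\Gamma)\cong\bigoplus_j\operatorname{im}\Big(H_{*-2j}(\mathbb T,W_j^-;\Gamma)\to H_{*-2j}(\mathbb T,W_j^+;\Gamma)\Big).$$
If $b_1=1$, the sets $W_j^\pm$ also determine a chain complex as in Theorem C.

This answers the Main Question of [LL3], for torsion spin$^c$ structures, on all hyperbolic manifolds with $b_1\le2$ and $\lambda>2-\epsilon_0$.

**Scope.** The constant $\epsilon_0$ comes from a compactness argument and is not explicit. For $\lambda>2$ all constants in Theorem D are explicit, but $R$ is a worst-case bound, far above the cutoffs used in practice. I carry out no new numerical computations, and I do not know whether spectrally large hyperbolic manifolds with $b_1\ge2$ exist. Non-hyperbolic ones do [L3]. The higher differentials in Theorem B count only reducible solutions, but I do not evaluate them in general.

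## 2. The current of an eigenspinor

In an oriented orthonormal frame, with the conventions of [KM], the matrices $\sigma_j$ are Hermitian and trace-free, and
$$\sigma_j\sigma_k=\delta_{jk}-i\epsilon_{jkl}\sigma_l,\qquad D_b=-i\sigma_k\nabla_k,\qquad D_b^2=\nabla^*\nabla+\tfrac14\mathrm{scal}-\sigma(\operatorname{curl}b).$$
The next identity extends the computation of [L1, LL1] to nonzero eigenvalues. We will use it for flat connections ($\theta=0$) as well as for Seiberg–Witten solutions ($\theta=\frac12$).

**Lemma 2.1.** Suppose the first two equations of (1) hold. Put $\xi=\xi(\Psi)$ and $u=|\Psi|^2$. Then $|\xi|=u$, $d^*\xi=0$, and
$$\|\operatorname{curl}\xi\|^2+2\mu\langle\operatorname{curl}\xi,\xi\rangle+\|du\|^2+2\theta\!\int u^3=\frac12\int\big(\mathrm{Ric}(\xi,\xi)-\mathrm{scal}\,|\xi|^2\big)\le\kappa\|\xi\|^2. \tag{2}$$

*Proof.* The spinors $\sigma_1\Psi,\sigma_2\Psi,\sigma_3\Psi,i\Psi$ are orthogonal over $\mathbb R$ and have length $|\Psi|$. So for every spinor $\phi$,
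$$\sum_k(\operatorname{Re}\langle\phi,\sigma_k\Psi\rangle)^2+(\operatorname{Re}\langle\phi,i\Psi\rangle)^2=u|\phi|^2. \tag{3}$$
Taking $\phi=\Psi$ gives $|\xi|=u$.

We have $\nabla_j\xi_k=2\operatorname{Re}\langle\nabla_j\Psi,\sigma_k\Psi\rangle$ and $\sigma_k\nabla_k\Psi=i\mu\Psi$. Together these give $d^*\xi=0$. Multiplying the second equation by $\sigma_j$ gives
$$\nabla_j\Psi-i\epsilon_{jkl}\sigma_l\nabla_k\Psi=i\mu\sigma_j\Psi.$$
Pairing with $i\Psi$ yields $2\operatorname{Re}\langle\nabla\Psi,i\Psi\rangle=\operatorname{curl}\xi+2\mu\xi$. Now (3) with $\phi=\nabla_j\Psi$, summed over $j$, gives
$$4u|\nabla\Psi|^2=|\nabla\xi|^2+|\operatorname{curl}\xi+2\mu\xi|^2 .$$
The formula for $D_b^2$ gives
$$\tfrac12d^*du+|\nabla\Psi|^2+(\tfrac14\mathrm{scal}-\mu^2)u+\theta u^2=0.$$
Multiply this by $4u$, integrate, and substitute the preceding identity. The $\mu^2$ terms cancel. Bochner's formula $\|\nabla\xi\|^2=\|\operatorname{curl}\xi\|^2-\int\mathrm{Ric}(\xi,\xi)$ then gives (2). ∎

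**Proof of Theorem A(1).** For a solution of (1), the form $\xi$ is nonzero and coexact. Hence $x=\|\operatorname{curl}\xi\|/\|\xi\|\ge\sqrt\lambda$. By (2), $x^2-2|\mu|x\le\kappa$. Therefore
$$2|\mu|\ge x-\kappa/x\ge\sqrt\lambda-\kappa/\sqrt\lambda=2\delta.\qquad∎$$

For part (2), we first show that the limiting case cannot occur even locally.

**Lemma 2.2.** No nonempty open subset of $\mathbb H^3$ carries an untwisted harmonic spinor with $|\Psi|=1$ and $\operatorname{curl}^2\xi(\Psi)=2\xi(\Psi)$.

*Proof.* For an oriented orthonormal frame write $\nabla_Xe_k=A(X)\times e_k$ and $\omega_k=\langle A(\cdot),e_k\rangle$. In curvature $-1$ the structure equations are
$$de^1=\omega_3\wedge e^2-\omega_2\wedge e^3,\qquad d\omega_1+\omega_2\wedge\omega_3=e^2\wedge e^3, \tag{4}$$
together with their cyclic permutations.

Since $SU(2)$ acts simply transitively on unit spinors, we may choose the frame so that $\Psi$ has constant components and $\xi=e^1$. Then $\nabla_X\Psi=\frac i2\sigma(AX)\Psi$, and
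$$0=2D\Psi=\Big(\operatorname{tr}A-i\sigma\big(\textstyle\sum_k e_k\times Ae_k\big)\Big)\Psi .$$
Thus $A$ is symmetric and trace-free, and (4) gives $\operatorname{curl}e^1=\omega_1$.

The hypothesis now reads $d\omega_1=2e^2\wedge e^3$, so $\omega_2\wedge\omega_3=-e^2\wedge e^3$. Hence $\omega_2,\omega_3$ lie in the span of $e^2,e^3$. By symmetry of $A$, we have $\omega_1=we^1$ for a function $w$. Computing $e^1\wedge d\omega_1$ gives $w^2=2$. On $e_1^\perp$ the map $A$ therefore has locally constant trace $-w$ and determinant $-1$. Its eigenvalues $p\neq q$ are locally constant, with $pq=-1$.

Locally rotate $e_2,e_3$ into eigenvectors. This changes $\omega_1$ by an exact form, so in the new frame
$$d\omega_1=2e^2\wedge e^3,\qquad\omega_2=pe^2,\qquad\omega_3=qe^3.$$
The equations for $d\omega_2$ and $d\omega_3$ become
$$(p-q)\,\omega_1\wedge e^3=(1+pq)\,e^3\wedge e^1=0,\qquad (p-q)\,\omega_1\wedge e^2=(1+pq)\,e^1\wedge e^2=0 .$$
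So $\omega_1=0$, contradicting $d\omega_1\ne0$. ∎

**Proof of Theorem A(2).** Suppose the claim fails. Then for a sequence $\epsilon\to0$, with $\epsilon\le\frac12$, there are hyperbolic manifolds with $\lambda>2-\epsilon$ carrying solutions of (1) with $|\mu|<\epsilon$. We may rescale $\Psi$, changing $\theta$ so that $\theta\xi$ is unchanged.

First normalize $\|\xi\|=1$. By (2), $\|\operatorname{curl}\xi\|\le2$, and hence
$$\big(\|\operatorname{curl}\xi\|^2-2+\epsilon\big)+\|du\|^2+2\theta\int u^3\le5\epsilon .$$
Let $v=\operatorname{curl}\xi-2\operatorname{curl}^{-1}\xi$, with the inverse taken on coexact forms. Then
$$\operatorname{curl}^2\xi-2\xi=\operatorname{curl}v. \tag{5}$$
For $x\ge2-\epsilon$ we have $(x-2)^2/x\le|x-2|\le(x-2+\epsilon)+\epsilon$. Expanding $\xi$ in eigenforms of the Laplacian, we obtain
$$\int_Y\big(|v|^2+|du|^2+\theta u^3\big)\le6\epsilon\int_Yu^2 .$$

Lift everything to $\mathbb H^3$. For a function $g$ on $Y$, Fubini's theorem gives $\int_Y\big(\int_{B(\tilde y,1)}g\big)dy=\operatorname{vol}(B)\int_Yg$, whatever the injectivity radius. So there is a unit ball $B\subset\mathbb H^3$ on which
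$$\int_B\big(|v|^2+|du|^2+\theta u^3\big)<7\epsilon\int_Bu^2 .$$
This inequality is invariant under our rescaling. Identify all these balls by isometries, and rescale so that $\int_Bu^2=\operatorname{vol}B$.

Along the sequence, $v\to0$ in $L^2(B)$. The Poincaré inequality gives $u\to1$ in $L^2(B)$. Hölder's inequality gives $\int_Bu^3\ge\operatorname{vol}B$, so $\theta\to0$.

On $B$, write the connection as the spin connection plus $ib$, with $b$ coclosed and of vanishing normal component. Since $db\to0$ in $L^2$, we have $b\to0$ in $L^2_1\subset L^4$. The spinors $\Psi$ are bounded in $L^4$, so the untwisted operator satisfies
$$D\Psi=\mu\Psi-\sigma(b)\Psi\to0\quad\text{in }L^2(B).$$
By interior elliptic estimates and Rellich's theorem, a subsequence converges in $L^4_{loc}$ to a harmonic spinor of length one. The currents converge in $L^2_{loc}$, so (5) gives $\operatorname{curl}^2\xi=2\xi$ in the limit. This contradicts Lemma 2.2. ∎

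## 3. Positive directions

From now on $\delta$ is a window. Call $X\in\mathcal H$ *positive at $(a,c)$* if the Hermitian form
$$\phi\mapsto\langle\sigma(X)\phi,\phi\rangle_{L^2}=\langle X,\Pi_h\xi(\phi)\rangle \tag{6}$$
is positive definite on $\ker(D_a-c)$. Call $c$ *regular* if such an $X$ exists for every $a\in\mathbb T$.

We use three standard facts.

* **(P1)** The pairs $(a,\phi)$, with $\phi$ a unit eigenspinor whose eigenvalue lies in a given compact set, form a compact set modulo gauge. In particular, positivity is an open condition on $(X,a,c)$.
* **(P2)** The one-sided derivatives of $s_j$ along a curve with velocity $X$ are eigenvalues of the form (6) on $\ker(D_a-s_j(a))$ [Ka].
* **(P3)** Locally, the eigenvalues near a given value are those of a real-analytic family of matrices. So the sets $\{(a,\mu):\dim\ker(D_a-\mu)=d\}$, and their slices $\mu=c$, are semianalytic. They are therefore countable unions of submanifolds [BM].

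Over a submanifold as in (P3), the eigenspaces form a smooth bundle. Differentiating the eigenvalue equation along a tangent vector $(X,\dot\mu)$ gives
$$\langle X,\Pi_h\xi(\phi)\rangle=\dot\mu\|\phi\|^2\quad\text{for all }\phi\in\ker(D_a-\mu). \tag{7}$$

**Lemma 3.1.** Almost every $c$ is regular. If $b_1\le2$, every $c\in(-\delta,\delta)$ is regular, and $N_j(c)\subset N_j(c')$ is a homotopy equivalence whenever $-\delta<c<c'<\delta$.

*Proof.* By Sard's theorem, almost every $c$ is a regular value of $\mu$ on all the submanifolds of $\mathbb T\times\mathbb R$ in (P3). A tangent vector with $\dot\mu=1$ then gives a positive $X$, by (7).

Let $b_1\le2$ and $|c|<\delta$. By the Toeplitz–Hausdorff theorem, the image of the unit sphere of $\ker(D_a-c)$ under $\Pi_h\xi$ is a compact convex subset of $\mathcal H$. It misses $0$, by the window condition with $\theta=0$. A separating functional gives a positive $X$.

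By (P1) and a partition of unity, there is a vector field $X$ on $\mathbb T$ which is positive at $(a,s_j(a))$ whenever $s_j(a)\in[c,c']$. By (P1) and (P2), $s_j$ decreases at a uniform rate along $-X$ while it lies in $[c,c']$. This flow preserves both sublevel sets and carries the larger into the smaller in bounded time. ∎

We next need a function whose *gradient* is positive, even where the kernel has large dimension. The proof is a duality argument in the style of Sullivan [Su].

**Lemma 3.2.** If $c$ is regular, there is a Morse–Smale function $f$ on $\mathbb T$ such that $\nabla f(a)$ is positive at $(a,c)$ for every $a$.

*Proof.* The condition is $C^1$-open and Morse–Smale functions are dense, so it suffices to find a smooth $f$. Consider the compact set
$$S=\{(a,\Pi_h\xi(\phi)):\phi\in\ker(D_a-c),\ \|\phi\|=1\}\subset\mathbb T\times\mathcal H,$$
which we may assume is nonempty.

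Suppose no function $(a,v)\mapsto df_a(v)$ is strictly positive on $S$. By the Hahn–Banach and Riesz theorems, some probability measure on $S$ annihilates all these functions. Let $\nu$ be its pushforward to $\mathbb T$, and let $\bar v(a)$ be the conditional mean of $v$. Then
$$\int df(\bar v)\,d\nu=0\quad\text{for all }f\in C^\infty(\mathbb T).$$
Pairing with a positive direction at $a$ shows that $\bar v(a)\ne0$ for $\nu$-almost every $a$.

For smooth functions $g,\chi$, take $f=t\chi\arctan(g/t)$ and let $t\downarrow0$. Then $df\to\chi\,\mathbf 1_{\{g=0\}}\,dg$ pointwise and boundedly. Since $\chi$ is arbitrary, $dg(\bar v)=0$ holds $\nu$-almost everywhere on $\{g=0\}$.

The measure $\nu$ is carried by the countably many submanifolds $\Sigma$ of the slice $\mu=c$ in (P3). Taking for $g$ local defining functions of $\Sigma$, we see that $\bar v$ is tangent to $\Sigma$ at $\nu$-almost every point of $\Sigma$. But (7), with $\dot\mu=0$, says that $\bar v$ is orthogonal to $\Sigma$. So $\bar v=0$ almost everywhere, a contradiction. ∎

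## 4. There are no irreducible trajectories

Fix a regular $c\in(-\delta,\delta)$ and a function $f$ as in Lemma 3.2. As in [KM, §37] and [L3], consider the tame perturbation of the Chern–Simons–Dirac functional
$$\mathcal L_\varepsilon(b,\Psi)=\tfrac12\langle b,\operatorname{curl}b\rangle+\tfrac12\langle(D_b-c)\Psi,\Psi\rangle+\varepsilon f(\Pi_hb).$$
We use two results from [KM].

* **Compactness** (§§10.7, 11.6). Take a convergent sequence of tame perturbations, and trajectories along which the functionals drop by a bounded amount. After gauge transformations, a subsequence converges to a trajectory for the limiting perturbation. Convergence is on compact subsets of $\mathbb R\times Y$, in any prescribed Sobolev norm.
* **Genericity** (§§12.1, 15.1). Adding an arbitrarily small element $\mathfrak q$ of a large Banach space of tame perturbations makes the perturbation admissible.

The next proposition treats irreducible solutions $\Psi=r\Phi$ together with their linear limits $r=0$. It extends to trajectories the argument given for critical points in [L3].

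**Proposition 4.1.** For all small $\varepsilon>0$, there is no constant $r\ge0$ and solution on $\mathbb R\times Y$ of
$$\dot b=-\operatorname{curl}b-\varepsilon\nabla f-\tfrac{r^2}2\xi(\Phi),\qquad\dot\Phi=-(D_b-c)\Phi \tag{8}$$
with both of the following properties:

* $\|\Phi(t)\|\le\|\Phi(0)\|=1$ for all $t$;
* $\mathcal L_\varepsilon$ drops by at most $\varepsilon(\max f-\min f)$ along $(b,r\Phi)$.

*Proof.* Suppose there are such solutions $(b_i,r_i,\Phi_i)$ with $\varepsilon_i\to0$.

*Step 1: the spinors become stationary.* Any sequence of time translates of $(b_i,r_i\Phi_i)$ subconverges to a trajectory of $\mathcal L_0$ with zero drop, that is, to a critical point. An irreducible critical point would solve (1) with $\mu=c$ and $\theta=\frac12$. So the limit is $(a,0)$ with $a$ flat.

Thus, for large $i$, the connection on every cylinder $[t-1,t+1]\times Y$ is uniformly close, up to gauge, to a constant flat connection. Interior estimates for the Dirac equation then bound $\Phi_i$ and its first two covariant derivatives, uniformly in $i$ and $t$.

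Without translating, pass to a subsequence such that, after gauge transformations, the connections converge to $a$ and $\Phi_i\to\Phi$ in $C^1_{loc}$. The limit is a bounded solution of $\dot\Phi=-(D_a-c)\Phi$ on $\mathbb R$. It is therefore a constant unit spinor $\phi\in\ker(D_a-c)$.

It follows that the gauge-invariant functions $g_i(t)=\|\partial_t\xi(\Phi_i(t))\|$ are uniformly bounded and tend to zero pointwise. By the choice of $f$,
$$C_1:=\langle\nabla f(a),\xi(\phi)\rangle>0,\qquad\text{and hence}\qquad C_2:=\|\Pi_h\xi(\phi)\|^2>0 .$$

*Step 2: the coexact velocity is small.* Let $y_i=\Pi_c\dot b_i$. It is bounded in $L^2(Y)$ uniformly in $t$, and differentiating (8) gives
$$\dot y_i+\operatorname{curl}y_i=-\tfrac{r_i^2}2\,\Pi_c\,\partial_t\xi(\Phi_i).$$
On coexact forms, curl has no spectrum in $(-\sqrt\lambda,\sqrt\lambda)$. Solve forwards on the positive spectral subspace and backwards on the negative one. By dominated convergence,
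$$\|y_i(0)\|\le\frac{r_i^2}2\int_{\mathbb R}e^{-\sqrt\lambda|t|}g_i(t)\,dt=r_i^2\cdot o(1).$$

*Step 3: the norm cannot have a maximum.* Write $\xi_i=\xi(\Phi_i)$. By (8),
$$\tfrac12\tfrac{d^2}{dt^2}\|\Phi_i\|^2=2\|(D_{b_i}-c)\Phi_i\|^2-\langle\dot b_i,\xi_i\rangle,\qquad-\dot b_i=\varepsilon_i\nabla f+\tfrac{r_i^2}2(1-\Pi_c)\xi_i-y_i .$$
At $t=0$ and for large $i$, this gives
$$\tfrac12\tfrac{d^2}{dt^2}\|\Phi_i\|^2\ge\varepsilon_i\big(C_1+o(1)\big)+\tfrac{r_i^2}2\big(C_2+o(1)\big)>0.$$
But $\|\Phi_i\|$ has a maximum at $t=0$, a contradiction. ∎

Fix such an $\varepsilon$. Recall that a reducible critical point in the blow-up is an eigenline of the perturbed Dirac operator. It is boundary-stable if the eigenvalue is positive, and boundary-unstable if it is negative.

**Corollary 4.2.** If the additional perturbation $\mathfrak q$ is small enough, there are:

1. no irreducible critical points;
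2. no irreducible trajectories between critical points;
3. no reducible trajectories from a boundary-unstable to a boundary-stable critical point.

*Proof.* Treat the claims in order, and suppose one fails for a sequence $\mathfrak q_i\to0$. In each case we produce $(b_i,r_i,\Phi_i)$ with $\|\Phi_i(t)\|\le\|\Phi_i(0)\|=1$.

* In case 1, use the constant trajectory and write $\Psi_i=r_i\Phi_i$.
* In case 2, both limits are reducible, so $\|\Psi_i(t)\|$ attains a maximum $r_i$. Translate it to $t=0$ and write $\Psi_i=r_i\Phi_i$.
* In case 3, take $r_i=0$. The trajectory is the projectivization of a solution $\Phi_i$ of the linear perturbed Dirac equation. The limiting eigenvalue is negative at $-\infty$ and positive at $+\infty$, so $\Phi_i$ decays at both ends. Translate and normalize it.

In case 1 the drop of the functional is zero. In the other cases the endpoints subconverge to reducible critical points of $\mathcal L_\varepsilon$, so the drop is at most $\varepsilon(\max f-\min f)+o(1)$. By compactness, $(b_i,r_i\Phi_i)$ subconverges, and so does $r_i$.

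The spinor component of $\mathfrak q_i$ vanishes on reducibles. Its derivative tends to zero as an operator on $L^2$, uniformly over compact sets of configurations [KM, §§10.5, 11.6]. So $\Phi_i$ solves the Dirac equation in (8) up to an error tending to zero in $L^2_{loc}$.

Hence $\Phi_i$ is bounded in $L^2_{1,loc}$ and subconverges in $C^0_{loc}(\mathbb R;L^2(Y))$. In temporal gauge, the limit is a solution excluded by Proposition 4.1. ∎

## 5. The Floer complex

**Proof of Theorem B.** By Lemma 3.1 it suffices to treat regular $c$. Choose a small admissible $\mathfrak q$.

*Part 1.* In the notation of [KM, §22], Corollary 4.2 gives $C^o=0$, $\partial^u_s=0$ and $\bar\partial^u_s=0$. Therefore $C^u$ is a subcomplex of $\bar C$, and
$$\check C=C^s=\bar C/C^u,\qquad\check\partial=\bar\partial^s_s-\partial^u_s\bar\partial^s_u=\bar\partial^s_s .$$

*Part 2.* We use the description of $\bar C$ as a coupled Morse complex [KM, §§33–35]. For $\mathfrak q=0$, the reducible flow modulo gauge is
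$$\dot a=-\varepsilon\nabla f(a),\qquad\dot\beta=-\operatorname{curl}\beta,\qquad\text{where }\beta=\Pi_cb.$$
Its bounded trajectories are the Morse trajectories in $\mathbb T$. They are transversely cut out, because $f$ is Morse–Smale and curl is invertible on coexact forms. By compactness and the implicit function theorem, for small $\mathfrak q$:

* the reducible critical points correspond to those of $f$;
* nonconstant trajectories lower the Morse index;
* trajectories lowering the index by one correspond to those of $f$.

At $x\in\operatorname{Crit}f$ the operator $D_x-c$ is invertible, since $\nabla f(x)=0$ is positive on its kernel. So the generators of $\bar C$ are the pairs $(x,j)$, and $(x,j)$ is boundary-stable exactly when $s_j(x)>c$. Since the labelling of eigenvalues is continuous on $\mathbb T$, the spectral flow formula gives $(x,j)$ the degree $\operatorname{ind}x+2j$.

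Consequently $\bar\partial=\partial_1+\partial_3+\cdots$, where $\partial_l$ lowers the Morse index by $l$ and raises $j$ by $(l-1)/2$. Over an isolated Morse trajectory from $x$ to $y$, the solutions from $(x,j)$ to $(y,j)$ form the projectivization of a complex line. Thus $\partial_1$ is the Morse differential of $f$, with coefficients in $\Gamma$.

Filter $\check C$ by Morse index. This filtration is finite. Row $2j$ of the $E^1$ page is the Morse complex on the critical points with $s_j>c$, and the odd rows vanish.

By (P2), the flow of $-\nabla f$ carries $\{s_j\le c\}$ into $N_j(c)$ in any positive time. So the inclusion $N_j(c)\subset\{s_j\le c\}$ is a homotopy equivalence, and $(\mathbb T,\{s_j\le c\})$ is an index pair for the invariant set in $\{s_j>c\}$. The Morse complex of an isolated invariant set computes the homology of its index pair [Sa]; the cellular proof applies equally to local coefficients. Therefore $E^2_{p,2j}=H_p(\mathbb T,N_j(c);\Gamma)$.

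*Part 3.* Only the differentials $d^l$ with $l$ odd and $3\le l\le b_1$ can be nonzero.

If $b_1\le2$ there are none. The groups $H_p(\mathbb T,N_j(c);\mathbb Z)$ are then free. This is clear for $p=0$. For $p\geq1$ they are finitely generated and, by duality, are Čech cohomology groups of degree at most one. So there is no extension problem.

If $b_1=3$ and $\Gamma=\Gamma_\eta$, the only possible differential has target $H_0(\mathbb T,N_{j+1}(c);\Gamma_\eta)$. This is a quotient of $H_0(\mathbb T;\Gamma_\eta)=0$. Over $\mathbb R$ there is again no extension problem. ∎

**Proof of Theorem C.** By Lemma 3.1, $c=0$ is regular. Hence the form $2\pi\langle\alpha,\xi(\phi)\rangle$ is definite on each $\ker D_a$. Its eigenvalues are the slopes.

For a unit spinor $\phi\in\ker D_a$, identity (2) with $\mu=\theta=0$ gives $\lambda\|\Pi_c\xi\|^2\le\kappa\|\xi\|^2$. Cauchy–Schwarz gives $\|\xi\|^2=\int|\phi|^4\ge1/V$. If $\lambda>\kappa$, then since $d^*\xi=0$,
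$$\langle\alpha,\xi\rangle^2=\|\alpha\|^2\|\Pi_h\xi\|^2\ge\|\alpha\|^2(1-\kappa/\lambda)/V.$$
This proves part 1.

A function $f$ as in part 2 satisfies the conclusion of Lemma 3.2. The proof of Theorem B then gives the generators and the differential, since only $\partial_1$ occurs on a circle.

The map $U$ counts cut-down two-dimensional moduli spaces [KM, §25], and all of these are reducible. By parity it preserves the Morse index, so it involves only constant trajectories in $\mathbb T$. Over these it is the standard map $(x,j)\mapsto(x,j-1)$.

By part 1, the zeros of $s_j$ are isolated and $s_j$ changes sign at each of them. If $r_j>0$, the complement of $N_j$ consists of $r_j$ arcs, so $H_*(\mathbb T,N_j;\Gamma_\eta)$ is $\mathbb R^{r_j}$, concentrated in degree one. If $r_j=0$, then $N_j$ is empty or all of $\mathbb T$, and this homology vanishes. Part 3 follows from Theorem B and the equality $\sum_a\dim\ker D_a=\sum_j2r_j$. ∎

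The sign sequences $(+,-)$ and $(+,-,+,-)$ have $r_0=1$ and $r_0=2$ respectively. They give the groups $\mathbb R$ and $\mathbb R^2$ found in [LL3].

## 6. Closed geodesics

We use the even and odd Dirac trace formulas of [LL2], as stated in [LL3, §2]. After Fourier inversion they combine into
$$\sum_jF(s_j(a))=\frac V{2\pi^2}\int F(t)\big(t^2+\tfrac14\big)dt+\frac1\pi\sum_\gamma w_\gamma(a)\int F(t)\cos(t\ell_\gamma+\vartheta_\gamma)\,dt. \tag{9}$$
This holds whenever $F$ has compactly supported Fourier transform and $|F|+|F'|=O(|t|^{-6})$.

Define a counting function and its smoothing by
$$m(a,c)=\max\{j:s_j(a)<c\},\qquad M(a,c)=\int m(a,c+t)\,k(t)\,dt .$$
Then $N_j(c)=\{a:m(a,c)\ge j\}$.

**Lemma 6.1.** For each $c$, the difference $M(a,c)-Z_c(a)$ is independent of $a$.

*Proof.* We have $\partial_cM=\sum_jk(s_j(a)-c)$. By (9), $\partial_c(M-Z)$ is independent of $a$. So for $a,a'\in\mathbb T$ the number
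$$e=M(a,c)-M(a',c)-Z_c(a)+Z_c(a')$$
is independent of $c$.

Integrate in $c$ against a Schwartz function $\psi$ with integral one and Fourier transform supported in $(-\ell_0,\ell_0)$. The $Z$ terms vanish, leaving
$$e=\int\big(m(a,t)-m(a',t)\big)F(t)\,dt,\qquad F=k*\psi .$$
Along a line in $\mathbb T$ with velocity $X$, the derivative of $\int m(a,t)F(t)\,dt$ is
$$-\sum_jF(s_j)\dot s_j=-\operatorname{Tr}\big(\sigma(X)F(D_a)\big).$$

The Fourier transform of $F$ is supported in $(-\ell_0,\ell_0)$. By finite propagation speed, the kernel of $F(D_a)$ on the diagonal equals the corresponding kernel on $\mathbb H^3$. The latter commutes with the isotropy group $SU(2)$, so it is scalar. Since $\sigma(X)$ is pointwise trace-free, the trace vanishes. Hence $e=0$. ∎

**Lemma 6.2.** Put $d=\delta/3$ and $E=9/40$. For all $a$,
$$m(a,0)-E\le M(a,d)\le m(a,2d)+E,$$
$$m(a,-2d)-E\le M(a,-d)\le m(a,0)+E .$$

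*Proof.* Let $\mathcal N(t)$ be the number of eigenvalues of $D_a$ in $[-t,t]$. We bound it by the method of [LL2]. For $t\ge T$, apply (9) to $F(s)=\operatorname{sinc}^6(s/t)$. No geodesic contributes, because $6/t\le\ell_0$. We have
$$\int\operatorname{sinc}^6x\,dx=\frac{11\pi}{20},\qquad\int x^2\operatorname{sinc}^6x\,dx=\frac\pi4,\qquad\operatorname{sinc}^6>\frac13\ \text{ on }[-1,1].$$
Therefore
$$\mathcal N(t)\le\frac{3V}{2\pi}\Big(\frac{t^3}4+\frac{11t}{80}\Big)\le\frac{Vt^3}5\qquad(t\ge T).$$

For $|t|\le d$, monotonicity gives
$$m(a,-2d)\le m(a,-d+t)\le m(a,0)\le m(a,d+t)\le m(a,2d).$$
For $|t|>d$ we have $d+|t|\le T|t|/d$, so
$$|m(a,\pm d+t)-m(a,0)|\le\mathcal N(T|t|/d)\le\tfrac15VT^3(|t|/d)^3 .$$
Put $I=\int\operatorname{sinc}^{2n}x\,dx$ and substitute $x=3t/d$. The total error from the range $|t|>d$ is at most
$$\frac{2VT^3}{5I}\int_3^\infty(x/3)^3x^{-2n}dx=\frac{3VT^3\,9^{-n}}{5(n-2)I}.$$
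Since $\operatorname{sinc}^{2n}x\ge1-nx^2/3$, we have $I\ge\frac43\sqrt{3/n}$. So $(n-2)I\ge\frac43$ for $n\ge3$. As $9^n\ge2VT^3$, the error is at most $9/40$. ∎

**Proof of Theorem D.** By Lemma 3.1 and our labelling, $\max_am(a,c)=0$ for all $|c|<\delta$. Lemma 6.2 therefore gives $|\max_aM(a,\pm d)|\le E$. By Lemma 6.1,
$$Z_{\pm d}-\max Z_{\pm d}=M(\cdot,\pm d)-\max M(\cdot,\pm d).$$
This function thus satisfies the bounds of Lemma 6.2 with $2E<\frac12$ in place of $E$. Since $m$ is integer-valued,
$$N_j(-2d)\subset W_j^-\subset N_j\subset W_j^+\subset N_j(2d). \tag{10}$$

We finish with the interleaving argument familiar from persistent homology [CEH]. By Lemma 3.1, the inclusions $N_j(-2d)\subset N_j\subset N_j(2d)$ are homotopy equivalences. So in the sequence
$$H_*(\mathbb T,W_j^-;\Gamma)\to H_*(\mathbb T,N_j;\Gamma)\to H_*(\mathbb T,W_j^+;\Gamma)$$
the first map is surjective and the second is injective. The image of the composite is therefore isomorphic to $H_*(\mathbb T,N_j;\Gamma)$. Theorem B(3) with $c=0$ gives the formula.

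Finally, let $b_1=1$. By (10), the components of $N_j$ correspond bijectively to the components of $W_j^+$ that meet $W_j^-$. This correspondence preserves nesting and cyclic order, and $N_j=\mathbb T$ exactly when $W_j^+=\mathbb T$. These data determine the cyclic sequence of crossing signs, counted with multiplicity. Choose $f$ with one critical point between each pair of consecutive crossings of opposite sign, or with two critical points if there are no crossings. Theorem C(2) then gives the chain complex. ∎

## References

[BM] E. Bierstone, P. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS 67 (1988).

[CEH] D. Cohen-Steiner, H. Edelsbrunner, J. Harer, *Stability of persistence diagrams*, Discrete Comput. Geom. 37 (2007).

[Ka] T. Kato, *Perturbation theory for linear operators*, Springer, 1995.

[KM] P. Kronheimer, T. Mrowka, *Monopoles and three-manifolds*, Cambridge University Press, 2007.

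[L1] F. Lin, *Monopole Floer homology and the spectral geometry of three-manifolds*, arXiv:1705.08817.

[L2] F. Lin, *Monopole Floer homology and invariant theta characteristics*, J. Lond. Math. Soc. 109 (2024).

[L3] F. Lin, *Topology of the Dirac equation on spectrally large three-manifolds*, arXiv:2401.02724.

[LL1] F. Lin, M. Lipnowski, *The Seiberg–Witten equations and the length spectrum of hyperbolic three-manifolds*, J. Amer. Math. Soc. 35 (2022).

[LL2] F. Lin, M. Lipnowski, *Closed geodesics and Frøyshov invariants of hyperbolic three-manifolds*, J. Eur. Math. Soc., DOI 10.4171/JEMS/1452.

[LL3] F. Lin, M. Lipnowski, *Dirac spectral flow and Floer theory of hyperbolic three-manifolds*, arXiv:2506.07238.

[LL4] F. Lin, M. Lipnowski, *Coexact 1-form spectral gaps of hyperbolic rational homology spheres*, arXiv:2603.02093.

[Sa] D. Salamon, *Morse theory, the Conley index and Floer homology*, Bull. London Math. Soc. 22 (1990).

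[Su] D. Sullivan, *Cycles for the dynamical study of foliated manifolds and complex manifolds*, Invent. Math. 36 (1976).

*Further credit.* The form of the spectral sequence in Theorem B was suggested by its finite-dimensional analogue in A. Agrachev, A. Lerario, *Systems of quadratic inequalities*, arXiv:1012.5731.
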